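\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakm}{\mathfrak{m}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trd}{Trd}

\title[Primary Decomposition of Azumaya Algebras]{Sharp Dimension Bounds for the Primary Decomposition of Azumaya Algebras}
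\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A central simple algebra of degree $mn$, with $1<m<n$ coprime, is a tensor product of algebras of degrees $m$ and $n$. Saltman asked whether this remains true for Azumaya algebras, and Antieau and Williams gave a counterexample over a smooth affine complex variety of dimension $6$. We determine, for all $m$ and $n$, the smallest dimension in which the decomposition fails. It is $1$ for noetherian rings and $2$ for smooth affine complex varieties. In fact, in every degree there are Azumaya algebras over a principal ideal domain, and over a rational affine surface, which have no nontrivial tensor factor. These examples are orders in division algebras, and the answer changes once the index is smaller than the degree: such algebras decompose over every noetherian ring of dimension at most $m$, and this bound is sharp. For endomorphism algebras of vector bundles on smooth affine complex varieties, the first counterexample has dimension exactly $m+2$.
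\end{abstract}

\maketitle

\section{Introduction}

Fix pairwise coprime integers $1<n_1<\dots<n_r$ with $r\geq 2$, and put
\[
N=n_1\cdots n_r,\qquad m=n_1 .
\]
We say that an Azumaya algebra $A$ of degree $N$ over a commutative ring $R$ \emph{decomposes} if
\[
A\cong A_1\otimes_R\dots\otimes_R A_r
\]
for some Azumaya $R$-algebras $A_i$ of degree $n_i$. When $R$ is a field, every $A$ decomposes. This is Brauer's primary decomposition theorem, which reduces much of the theory of central simple algebras to the case of prime power degree.

Saltman \cite{Saltman} asked whether the theorem extends to Azumaya algebras. Antieau and Williams \cite{AW-orders} showed by homotopy theory that it does not. For each odd $n>1$, they found an Azumaya algebra of degree $2n$ over a smooth affine complex variety of dimension $6$ which is not a product of algebras of degrees $2$ and $n$. This leaves the problem of finding the dimension in which primary decomposition breaks down. Its topological version was solved by Arcila-Maya \cite{Arcila}: when $r=2$, topological Azumaya algebras decompose over all CW complexes of dimension at most $2m+1$, and this fails in higher dimensions.

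Here we solve the algebraic problem. A smooth affine complex variety of dimension $d$ has the homotopy type of a complex of dimension at most $d$, so one might expect the bound $2m+1$ again. Our first theorem shows that the failure starts much earlier, in a dimension that does not depend on $m$.

\begin{thm}\label{TH:curves}
Let $N\geq 3$ be any integer and put $f=x^{N+1}-x$. Let $R$ be one of the following rings:
\begin{enumerate}[label=(\alph*)]
\item $k(s)[x,f^{-1}]$ or $k[s^{\pm1},x,f^{-1}]$, where $k$ is an algebraically closed field in which $N$ is invertible;
\item $\F_q[x,f^{-1}]$, where $q\equiv 1\bmod N$ is sufficiently large.
\end{enumerate}
Then there is an Azumaya $R$-algebra $A$ of degree $N$ whose only Azumaya $R$-subalgebras are $R$ and $A$.
\end{thm}

The algebras in Theorem~\ref{TH:curves} are explicit orders in cyclic division algebras. Our second theorem shows that division algebras cannot be avoided in such examples. Recall that the \emph{index} $\ind A$ of an Azumaya algebra over a connected ring is the greatest common divisor of the degrees of the Azumaya algebras in its Brauer class. Over a regular domain of finite dimension, $\ind A<\deg A$ holds precisely when the generic fiber of $A$ is not a division algebra (Lemma~\ref{LM:index}).

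\begin{thm}\label{TH:positive}
Let $R$ be a connected noetherian ring with $\dim R\leq m$. Then every Azumaya $R$-algebra $A$ of degree $N$ with $\ind A<N$ decomposes. If $\dim R=0$, the condition on the index can be dropped.
\end{thm}

The ring $R$ need not be regular or contain a field, and $N$ need not be invertible in it. The bound $m$ is optimal, even for algebras with trivial Brauer class.

\begin{thm}\label{TH:sharp}
There is a smooth affine $\C(t)$-variety of dimension $m+1$ carrying a vector bundle $V$ of rank $N$ such that $\End(V)$ does not decompose. Such a bundle also exists on a smooth affine complex variety of dimension $m+2$.
\end{thm}

The extra dimension in the complex case is necessary (Proposition~\ref{PR:alg-closed}). Altogether, we get the following answer.

\begin{cor}\label{CR:summary}
The smallest dimension of a base carrying an Azumaya algebra of degree $N$ that does not decompose is:
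\begin{enumerate}[label=(\roman*)]
\item $1$, among noetherian rings;
\item $2$, among smooth affine varieties over a given algebraically closed field in which $N$ is invertible;
\item $m+1$, among connected noetherian rings, if the index is required to be smaller than $N$;
\item $m+2$, among smooth affine complex varieties, if the Brauer class is required to be trivial.
\end{enumerate}
\end{cor}

We do not decide whether the hypothesis in (iv) can be weakened to $\ind A<N$. For that class of algebras on complex varieties, our results leave the two values $m+1$ and $m+2$.

\medskip

Theorem~\ref{TH:curves} rests on the principle that objects which are anisotropic at infinity behave as if the base were projective. This principle goes back to Knus, Parimala and Sridharan \cite{KPS}, who applied it to the non-free projective modules of Ojanguren and Sridharan \cite{OS}. We show that the trace projection onto a tensor factor of $A$ extends to an endomorphism of a vector bundle on a smooth plane curve, and we choose $A$ so that this bundle has too few endomorphisms.

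For Theorem~\ref{TH:positive}, we write $A=\End(V)$ for a twisted vector bundle $V$. The class of $V$ factors in the Grothendieck ring of twisted bundles, in any dimension. A general position argument then represents the factors by bundles and identifies their product with $V$. The hypothesis on the index is needed only in this last step.

Theorem~\ref{TH:sharp} is proved with Chern classes. We start with an abelian variety of dimension $m+1$ on which all products of cycles of positive codimension have degree divisible by a large integer $\Delta$. To make it affine while keeping the degree of $0$-cycles modulo $\Delta$, we use a device of First, Florence and Rosengarten \cite[\S5]{FFR}: remove a hypersurface of large index over $\C(t)$, and then spread out.

\medskip

Section~\ref{sec:prelim} fixes notation for twisted bundles, and Theorem~\ref{TH:curves} is proved in Section~\ref{sec:curves}. Section~\ref{sec:reduction} contains the general position arguments, which are applied in Section~\ref{sec:positive} to prove Theorem~\ref{TH:positive}. Theorem~\ref{TH:sharp} and Corollary~\ref{CR:summary} are proved in Section~\ref{sec:sharp}.

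\section{Preliminaries}\label{sec:prelim}

Base rings are commutative, dimension means Krull dimension, and varieties are integral. Subalgebras contain the identity element. The reduced trace of an Azumaya algebra is denoted $\Trd$. If $B$ is an Azumaya $R$-subalgebra of an Azumaya $R$-algebra $A$, then its centralizer $B'$ is Azumaya and $A=B\otimes_R B'$; see \cite{Saltman}.

Let $R$ be a connected noetherian ring and let $A$ be an Azumaya $R$-algebra of degree $N$. We write $\calG$ for the fppf $\mu_N$-gerbe over $\Spec R$ whose objects are rank-$N$ vector bundles $W$ together with isomorphisms $\End(W)\cong A$ and $\det W\cong\calO$. A vector bundle on $\calG$ has \emph{weight} $j\in\Z/N$ if $\mu_N$ acts on it through the $j$-th power of the standard character. We use the following standard facts; see \cite[\S3.1]{Lieblich} for the formalism.

\begin{itemize}
\item Weights add under tensor product, and bundles of weight $0$ are finitely generated projective $R$-modules.
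\item The tautological bundle $V$ has weight $1$ and rank $N$, and $\End(V)=A$. The Azumaya algebras in the Brauer class of $A$ are the algebras $\End(P)$ with $P\neq0$ of weight $1$.
\item If $Q\neq 0$ has weight $j$, then $\End(Q)$ is an Azumaya $R$-algebra of degree $\rank Q$, and $\Hom(Q,-)$ identifies bundles of weight $j$ with finitely generated projective $\End(Q)$-modules. In particular, surjections between bundles of weight $j$ split, and each of these bundles is a summand of some $Q^{\oplus c}$.
\item If $P$ and $Q$ have the same weight, then $\Hom(P,Q)$ is a finitely generated projective $R$-module, and its formation commutes with base change.
\item Over a field splitting $A$, for instance a finite or an algebraically closed field, the bundles of a given weight form a category equivalent to that of finite-dimensional vector spaces, and rank corresponds to dimension.
\end{itemize}

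Let $\calK_j$ be the Grothendieck group of bundles of weight $j$. Then
\[
\calK=\bigoplus_{j\in\Z/N}\calK_j
\]
is a commutative graded ring, $\calK_0=K_0(R)$, and $\rank:\calK\to\Z$ is a ring homomorphism mapping $\calK_1$ onto $(\ind A)\Z$. The elements of rank $0$ in $K_0(R)$ are nilpotent \cite[Ch.~II, \S4]{Weibel}.

The following fact is well known.

\begin{lem}\label{LM:index}
If $R$ is a regular domain of finite dimension with fraction field $F$, then $\ind A$ is the Schur index of $A\otimes_RF$.
\end{lem}

\begin{proof}
The Schur index divides the degree of every algebra in the Brauer class of $A$. Conversely, a simple $A\otimes_RF$-module extends to a finitely generated $A$-module. This module has a finite resolution by finitely generated projective $A$-modules, since an $A$-module is projective as soon as it is projective over $R$. The resolution defines an element of $\calK_1$ whose rank is the Schur index.
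\end{proof}

\section{Indecomposable Algebras over Curves and Surfaces}\label{sec:curves}

In this section $N\geq3$ is arbitrary. Let $K$ be a field containing a primitive $N$-th root of unity $\zeta$. The polynomial $f=x^{N+1}-x$ has $N+1$ distinct roots in $K$, and the projective closure
\[
C:\quad y^Nz=x^{N+1}-xz^N
\]
of the curve $y^N=f(x)$ is a smooth plane curve of degree $N+1\geq4$. Thus $C$ has genus at least $3$ and is not hyperelliptic. In particular, linearly equivalent effective divisors of degree $2$ on $C$ are equal.

Put $F=K(x)$ and $E=K(C)$. The extension $E/F$ is cyclic, with generator $\sigma:y\mapsto\zeta y$. It is totally ramified over the roots of $f$ and over $\infty$, and unramified elsewhere. Let $\Sigma\subseteq C(K)$ be the set of ramification points. Then $C-\Sigma=\Spec S$, where
\[
R=K[x,f^{-1}],\qquad S=R[y]/(y^N-f).
\]
We assume that we are given
\begin{enumerate}[label=(\arabic*)]
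\item an element $s\in K^\times$ such that $T^N-s$ is irreducible over $K$, and
\item a point of $C(K)-\Sigma$, with maximal ideal $\frakp\subseteq S$.
\end{enumerate}
Let $D$ be the cyclic $F$-algebra
\[
D=\bigoplus_{j=0}^{N-1}Eu^j,\qquad u^N=s,\qquad ua=\sigma(a)u\quad(a\in E),
\]
and define
\begin{equation}\label{EQ:order}
A=\bigoplus_{j=0}^{N-1}\frakp\,\sigma^j(\frakp)^{-1}u^j\subseteq D .
\end{equation}
Locally on $\Spec R$, the ideal $\frakp$ has a generator $g$, and then $A=g(\bigoplus_jSu^j)g^{-1}$. Since $S/R$ is a Galois extension and $s$ is a unit, $A$ is an Azumaya $R$-algebra of degree $N$.

Left multiplication on $D$, viewed as a right $E$-space with basis $1,u,\dots,u^{N-1}$, gives a homomorphism $\rho:D\to M_N(E)$. We use it to identify $D\otimes_FE$ with $M_N(E)$. Index the matrix units $e_{hi}$ by $h,i\in\Z/N$. The matrix $\rho(au^j)$ is supported in the positions $(i+j,i)$, where its entry is $\sigma^{-(i+j)}(a)$ multiplied by $1$ or $s$.

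Let $p_i\in C(K)$ be the point with ideal $\frakp_i=\sigma^{-i}(\frakp)$. These $N$ points are distinct. By the description of $\rho$, the algebra $A\otimes_RS$ is contained in $\bigoplus_{h,i}\frakp_h\frakp_i^{-1}e_{hi}$. Both are Azumaya $S$-algebras of degree $N$, so they are equal. Consequently, the vector bundle
\[
\calE=\bigoplus_{h,i}\calO_C(p_i-p_h)\,e_{hi}
\]
on $C$ has generic fiber $M_N(E)$, restricts to $A\otimes_RS$ on $C-\Sigma$, and has stalk $M_N(\calO_{C,c})$ at every $c\in\Sigma$.

For $c\in\Sigma$, let $v_c$ be the corresponding normalized valuation of $E$. For a matrix over $E$, let $v_c$ denote the smallest valuation of an entry. On $D$, this gives
\[
v_c\Big(\sum_{j=0}^{N-1}a_ju^j\Big)=\min_jv_c(a_j).
\]

\begin{lem}\label{LM:valuation}
Let $c\in\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item We have $v_c(ab)=v_c(a)+v_c(b)$ for all $a,b\in D$. In particular, $D$ is a division algebra.
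\item Let $\varepsilon:D\to D$ be an $F$-linear map such that $v_c(\varepsilon(a))\geq v_c(a)$ for all $a\in D$. Then its $E$-linear extension $\varepsilon_E$ preserves $M_N(\calO_{C,c})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\pi=x/y$ if $c$ lies over $\infty$, and $\pi=y$ otherwise. Then $\pi$ is a uniformizer at $c$, and $\sigma(\pi)=\xi\pi$ with $\xi=\zeta^{\pm1}$.

(i) The inequality $v_c(ab)\geq v_c(a)+v_c(b)$ holds for all matrices. Let $a,b\in D$ be nonzero, with $v_c(a)=i$ and $v_c(b)=j$. Up to terms of larger valuation, we have $a=\pi^ig(u)$ and $b=\pi^jh(u)$, where $g,h\in K[T]$ are nonzero and of degree smaller than $N$. Up to terms of valuation larger than $i+j$, the product $ab$ is therefore $\pi^{i+j}g(\xi^ju)h(u)$. By (1), $K[u]$ is a field, so $g(\xi^ju)h(u)$ is a nonzero element of $K[u]$ and has valuation $0$.

(ii) The elements $\pi^iu^j$ with $0\leq i,j<N$ form an $F$-basis of $D$. Hence the matrices $b_{ij}=\pi^{-i}\rho(\pi^iu^j)$, where $\pi^{-i}$ acts as a scalar, form an $E$-basis of $M_N(E)$. Their entries lie in $K$, so they form an $\calO_{C,c}$-basis of $M_N(\calO_{C,c})$. Finally, $\varepsilon_E(b_{ij})=\pi^{-i}\rho(\varepsilon(\pi^iu^j))$ has non-negative valuation by assumption.
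\end{proof}

\begin{lem}\label{LM:endomorphisms}
Every endomorphism of the vector bundle $\calE$ preserves the diagonal part $\bigoplus_i\calO_Ce_{ii}$ and each of the summands $\calO_C(p_i-p_h)e_{hi}$ with $h\neq i$.
\end{lem}

\begin{proof}
A nonzero map between line bundles of degree $0$ on $C$ is an isomorphism. It is therefore enough to show that $h\neq i$ and $p_i-p_h\sim p_{i'}-p_{h'}$ imply $(h',i')=(h,i)$. The divisors $p_i+p_{h'}$ and $p_{i'}+p_h$ are linearly equivalent, hence equal. As $p_i\neq p_h$, this forces $p_i=p_{i'}$ and $p_h=p_{h'}$.
\end{proof}

\begin{prp}\label{PR:indecomposable}
The only Azumaya $R$-subalgebras of $A$ are $R$ and $A$.
\end{prp}

\begin{proof}
Let $B\neq R$ be an Azumaya subalgebra. Write $A=B\otimes_RB'$, put $n=\deg B'$, and consider the $R$-linear projection
\[
\varepsilon:A\to B,\qquad b\otimes b'\mapsto \tfrac1n\Trd_{B'}(b')\,b .
\]
Extend it to $D$. For all $a\in D$ and $b\in B\otimes_RF$, we have
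\[
\Trd_D(ab)=\Trd_D(\varepsilon(a)b).
\]
Suppose that $\varepsilon(a)\neq0$. By Lemma~\ref{LM:valuation}(i), $B\otimes_RF$ is a division algebra, so we may take $b=\varepsilon(a)^{-1}$ and get $\Trd_D(a\,\varepsilon(a)^{-1})=N$. The reduced trace is the trace of $\rho$, so for every $c\in\Sigma$,
\[
0=v_c(N)\geq v_c\big(a\,\varepsilon(a)^{-1}\big)=v_c(a)-v_c(\varepsilon(a)).
\]
By Lemma~\ref{LM:valuation}(ii), $\varepsilon_E$ preserves the stalks of $\calE$ at the points of $\Sigma$. It also preserves $A\otimes_RS$, and is thus an endomorphism of $\calE$.

The image of $\varepsilon_E$ is $B\otimes_RE$. This algebra is not commutative, so it does not consist of diagonal matrices. By Lemma~\ref{LM:endomorphisms}, it contains some $e_{hi}$, which is a matrix of rank $1$. On the other hand, over an algebraic closure of $E$, the inclusion of $B\otimes_RE$ in $M_N(E)$ is conjugate to $b\mapsto b\otimes 1_n$. The rank of every element of $B\otimes_RE$ is therefore divisible by $n$. We conclude that $n=1$ and $B=A$.
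\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:curves}]
(a) Take $K=k(s)$ and choose the point in (2) to be defined over $k$. Proposition~\ref{PR:indecomposable} gives the required algebra over $k(s)[x,f^{-1}]$. Formula \eqref{EQ:order} also defines an Azumaya algebra over $k[s^{\pm1},x,f^{-1}]$, for the same reason as before. An Azumaya subalgebra of degree strictly between $1$ and $N$ would give one over $k(s)[x,f^{-1}]$ by localization, so there is none.

(b) Take $K=\F_q$ and let $s$ generate $\F_q^\times$. Then $s$ has order $N$ modulo $N$-th powers, so (1) holds by Kummer theory. A point as in (2) exists for large $q$ by the Weil bound.
\end{proof}

\section{From Grothendieck Classes to Twisted Bundles}\label{sec:reduction}

We need versions of Serre's splitting theorem and of Bass's cancellation theorem in which the size of a twisted bundle is measured by its rank. They follow from the next lemma. Similar general position arguments for rings containing an infinite field appear in \cite{FRW} and \cite{First}. We give a proof that covers all noetherian rings.

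\begin{lem}\label{LM:general-position}
Let $R$ be a noetherian ring with $\dim R\leq d$, let $M$ be a finitely generated projective $R$-module, and let $Z$ be a closed subset of the total space of $M$. Suppose that every fiber $Z_\frakp$ has codimension greater than $d$. Suppose also that for every maximal ideal $\frakm$ with finite residue field, some element of $M/\frakm M$ lies outside $Z_\frakm$. Then some element of $M$ lies outside $Z$ at every point of $\Spec R$.
\end{lem}

\begin{proof}
After pulling $Z$ back along a surjection $R^\nu\to M$, we may assume that $Z\subseteq\bbA^\nu_R$. Fix $e$ such that $Z$ is cut out by polynomials of degree at most $e$ in the coordinates $t_1,\dots,t_\nu$. Call a maximal ideal \emph{small} if its residue field has at most $e$ elements. There are finitely many small ideals. Indeed, for each $q>1$, the quotient of $R$ by all the elements $a^q-a$ is noetherian of dimension at most $0$.

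With the convention $\dim\emptyset=-\infty$, the set $Z$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\dim Z_\frakp+\dim R/\frakp<\nu$ for every prime $\frakp$;
\item for every small $\frakm$, some point of $(R/\frakm)^\nu$ lies outside $Z_\frakm$.
\end{enumerate}
We show by induction on $\nu$ that they imply the conclusion. If $\nu=0$, then $Z$ is empty by (a). If $\nu>0$, it suffices to find $c\in R$ such that $Z\cap\{t_1=c\}\subseteq\bbA_R^{\nu-1}$ again satisfies (a) and (b).

Call $\frakp$ \emph{critical} if $\dim Z_\frakp+\dim R/\frakp=\nu-1$. There are finitely many critical primes. To see this, note that $W_j=\{\frakp:\dim Z_\frakp=j\}$ is constructible, so it contains the generic points of its closure. By (a), a critical prime in $W_j$ must be one of these points. We need to choose $c$ so that (b) is preserved and so that, for each critical $\frakp$, the hyperplane $t_1=c$ contains no top-dimensional component of $Z_\frakp$.

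If $\frakm$ is small, we require $c$ to be congruent modulo $\frakm$ to the first coordinate of a point as in (b). If $\frakm$ is critical and has a finite residue field with more than $e$ elements, then $Z_\frakm$ contains at most $e$ of the hyperplanes $t_1=\text{const}$, and we prescribe $c$ modulo $\frakm$ so as to avoid them. In both cases, the hyperplane $t_1=c$ is not contained in $Z_\frakm$. This is enough when $\frakm$ is critical, because then $\dim Z_\frakm=\nu-1$. These requirements confine $c$ to a coset of an ideal $J$ of finite index.

For each of the remaining critical primes $\frakp$, the ring $R/\frakp$ is infinite, and $c$ has to avoid finitely many cosets of $\frakp$. The subgroups $J\cap\frakp$ have infinite index in $J$. By B.~H.~Neumann's lemma \cite{Neumann}, a group is not a finite union of cosets of subgroups of infinite index, so a suitable $c$ exists.
\end{proof}

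For the rest of this section, $R$ is connected and noetherian with $\dim R\leq d$, and $\calG$ and $\calK$ are as in Section~\ref{sec:prelim}.

\begin{lem}\label{LM:surjection}
Let $P,Q,T$ be bundles of the same weight with $\rank P\geq\rank Q+d$, and let $(\varphi,\psi):P\oplus T\to Q$ be surjective. Then $\varphi+\psi\theta$ is surjective for some $\theta:P\to T$. In particular, there is a surjection $P\to Q$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{LM:general-position} to $M=\Hom(P,T)$ and the closed set $Z$ where $\varphi+\psi\theta$ is not surjective. Its hypotheses can be checked over algebraically closed fields and finite fields, where $P$, $Q$ and $T$ become vector spaces.

Put $W=\psi(T)$ and $P_0=\varphi^{-1}(W)$. Since $P\to Q/W$ is onto, we have $\dim P_0-\dim W\geq d$, and $\varphi+\psi\theta$ is surjective if and only if its restriction $P_0\to W$ is. Sending $\theta$ to this restriction defines a surjective affine map $\Hom(P,T)\to\Hom(P_0,W)$. In the target, the non-surjective maps form a subset that is empty or has codimension $\dim P_0-\dim W+1>d$, and surjective maps exist over any field. This proves the first assertion. The second is the case $T=Q$, $\varphi=0$, $\psi=\mathrm{id}$.
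\end{proof}

\begin{prp}\label{PR:realization}
Every element of $\calK_j$ of rank at least $d$ is the class of a bundle.
\end{prp}

\begin{proof}
Write the element as $[P]-[Q]$, and take the kernel of a surjection $P\to Q$.
\end{proof}

\begin{prp}\label{PR:cancellation}
Let $P$ and $P'$ be bundles of weight $j$ with the same class in $\calK_j$. If there is a bundle $Q$ of weight $j$ with $0<\rank Q\leq\rank P-d$, then $P\cong P'$.
\end{prp}

\begin{proof}
We have $P\oplus Q^{\oplus c}\cong P'\oplus Q^{\oplus c}$ for some $c$. Cancelling one copy of $Q$ at a time, we may assume that $c=1$. Then $P'$ is the kernel of a surjection $(\varphi,\psi):P\oplus Q\to Q$. By Lemma~\ref{LM:surjection}, composing with an elementary automorphism of $P\oplus Q$ makes $\varphi$ surjective. We can then write $\mathrm{id}_Q-\psi=\varphi\eta$ with $\eta:Q\to P$, so a second elementary automorphism makes $\psi=\mathrm{id}_Q$. The kernel of $(\varphi,\mathrm{id}_Q)$ is isomorphic to $P$.
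\end{proof}

\section{Decomposition in Small Dimension}\label{sec:positive}

Let $A$ be an Azumaya algebra of degree $N=n_1\cdots n_r$ over a connected noetherian ring $R$, and keep the notation of Section~\ref{sec:prelim}. We first factor the class of $V$ in $\calK$. The next lemma is a form of the theorem of Antieau and Williams \cite{AW-primes} that period and index have the same prime divisors.

\begin{lem}\label{LM:rank-one}
Let $q$ be a divisor of $N$ that is coprime to $N/q$, and let $j\geq0$ be a multiple of $N/q$. Then $\calK_j[1/q]$ has an element of rank $1$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime not dividing $q$, and let $\ell^a$ be the largest power of $\ell$ dividing $N$. Then $j=\ell^ai$ for some $i\geq0$. The bundle $(\bigwedge^{\ell^a}V)^{\otimes i}$ has weight $j$, and its rank $\binom{N}{\ell^a}^i$ is prime to $\ell$. Hence $\rank(\calK_j)$ is generated by a positive integer all of whose prime factors divide $q$.
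\end{proof}

\begin{lem}\label{LM:factorization}
Let $p$ and $q$ be coprime positive integers and let $a,b\in\Z/N$. Suppose that $\calK_a[1/p]$ and $\calK_b[1/q]$ have elements of rank $1$. Then every $z\in\calK_{a+b}$ of rank $pq$ can be written as $z=xy$, with $x\in\calK_a$ of rank $p$ and $y\in\calK_b$ of rank $q$.
\end{lem}

\begin{proof}
Choose $x_0\in\calK_a[1/p]$ of rank $p$ and $y_0\in\calK_b[1/q]$ of rank $q$. The element $x_0^N\in\calK_0[1/p]$ differs from $p^N$ by a nilpotent element, so $x_0$ is invertible in $\calK[1/p]$. Likewise, $y_0$ is invertible in $\calK[1/q]$. The element $w=z/(x_0y_0)$ of $\calK_0[1/pq]$ has rank $1$, and so it lies in $1+J[1/pq]$ for some nilpotent ideal $J$ of $\calK_0$.

We claim that $w=w_1w_2$ with $w_1\in1+J[1/p]$ and $w_2\in1+J[1/q]$. Suppose that $w\in1+J^i[1/pq]$. As $\Z[1/pq]=\Z[1/p]+\Z[1/q]$, we can write $w=1+g+h$ with $g\in J^i[1/p]$ and $h\in J^i[1/q]$. Then $w(1+g)^{-1}(1+h)^{-1}$ lies in $1+J^{i+1}[1/pq]$. Repeating this finitely many times proves the claim.

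Replacing $x_0$ by $x_0w_1$ and $y_0$ by $y_0w_2$, we may assume that $z=x_0y_0$ in $\calK[1/pq]$. Now $\Spec\Z[1/p]$ and $\Spec\Z[1/q]$ cover $\Spec\Z$. Hence $x_0\in\calK_a[1/p]$ and $z/y_0\in\calK_a[1/q]$ glue to an element $x\in\calK_a$. Similarly, $z/x_0$ and $y_0$ glue to an element $y\in\calK_b$. The equality $xy=z$ holds in $\calK[1/p]$ and in $\calK[1/q]$, and therefore in $\calK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:positive}]
Let $e_i\in\Z/N$ be congruent to $1$ modulo $n_i$ and to $0$ modulo $N/n_i$, so that $e_1+\dots+e_r=1$. By Lemma~\ref{LM:rank-one}, the hypothesis of Lemma~\ref{LM:factorization} holds for
\[
p=n_i,\qquad q=n_{i+1}\cdots n_r,\qquad a=e_i,\qquad b=e_{i+1}+\dots+e_r .
\]
Applying it for $i=1,\dots,r-1$ gives $[V]=x_1\cdots x_r$, with $x_i\in\calK_{e_i}$ of rank $n_i$. Since $n_i\geq m\geq\dim R$, Proposition~\ref{PR:realization} provides bundles $V_i$ with $[V_i]=x_i$. It is enough to prove that
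\begin{equation}\label{EQ:tensor}
V\cong V_1\otimes\dots\otimes V_r ,
\end{equation}
for then $A\cong\End(V_1)\otimes_R\dots\otimes_R\End(V_r)$.

The two sides of \eqref{EQ:tensor} have the same class in $\calK_1$. If $\dim R=0$, then Lemma~\ref{LM:surjection} gives a surjection between them, which must be an isomorphism.

Suppose now that $e:=\ind A<N$, and let $\tau$ be the smallest multiple of $e$ that is at least $m$. If $e\geq m$, then $\tau=e\leq N/2$. If $e<m$, then $\tau<2m$. Since $N\geq m(m+1)\geq3m$, we have $\tau\leq N-m$ in both cases. The group $\calK_1$ has an element of rank $\tau$, and this element is the class of a bundle $Q$ by Proposition~\ref{PR:realization}. Proposition~\ref{PR:cancellation} now gives \eqref{EQ:tensor}.
\end{proof}

Over an algebraically closed field, one more dimension can be gained when the Brauer class is trivial. We use Murthy's theorem \cite[Thm.~3.8]{Murthy}: on a smooth affine variety $X$ of dimension $d$ over such a field, a vector bundle $P$ of rank $d$ with $c_d(P)=0$ in $\CH^dX$ has a free summand of rank $1$.

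\begin{prp}\label{PR:alg-closed}
Let $X$ be a smooth affine variety of dimension $d=m+1$ over an algebraically closed field. Then every vector bundle $P$ of rank $N$ on $X$ is a tensor product of vector bundles of ranks $n_1,\dots,n_r$.
\end{prp}

\begin{proof}
Lemma~\ref{LM:factorization}, with all weights equal to $0$, gives $[P]=x_1\cdots x_r$ in $K_0(X)$ with $\rank x_i=n_i$. The group $\CH^dX$ is divisible, because it is generated by the images of Picard groups of smooth affine curves. Choose a $0$-cycle $\gamma$ with
\[
c_d(x_1)+(-1)^{d-1}(d-1)!\,m\gamma=0,
\]
and let $z\in K_0(X)$ be the corresponding combination of structure sheaves of points. Then $zx=(\rank x)z$ for all $x\in K_0(X)$, and the total Chern class of $z$ is $1+(-1)^{d-1}(d-1)!\,\gamma$ by \cite[Ex.~15.3.1]{Fulton}. Replace $x_1$ by $x_1(1+z)=x_1+mz$ and $x_2$ by $x_2(1-z)$. The product is unchanged because $z^2=0$, and now $c_d(x_1)=0$.

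By Proposition~\ref{PR:realization}, the classes $x_1+1,x_2,\dots,x_r$ are represented by vector bundles. The first of these has rank $d$ and vanishing top Chern class, so by Murthy's theorem $x_1$ is represented by a vector bundle as well. We finish by applying Proposition~\ref{PR:cancellation} with $Q=\calO_X$.
\end{proof}

\section{Vector Bundles That Are Not Tensor Products}\label{sec:sharp}

In this section, we put
\[
n=N/m,\qquad d=m+1,\qquad \Delta=m\cdot d!\,.
\]
We begin with a projective variety whose Chow ring has no visible products modulo $\Delta$. Polarizations of the following type were used to force divisibility of degrees in \cite{DHS}.

\begin{lem}\label{LM:abelian}
There is a complex abelian variety $Y$ of dimension $d$ such that $\Delta$ divides $\deg(\alpha\beta)$ whenever $\alpha\in\CH^iY$, $\beta\in\CH^{d-i}Y$ and $0<i<d$.
\end{lem}

\begin{proof}
Let $(Y,\theta)$ be a very general polarized abelian variety of type $(1,\dots,1,\Delta)$. By Mattuck's theorem \cite[Thm.~17.4.1]{BL}, its rational Hodge classes of degree $2i$ are the rational multiples of $\theta^i$. In a suitable basis of $H^1(Y,\Z)$,
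\[
\theta=a_1\wedge b_1+\dots+a_{d-1}\wedge b_{d-1}+\Delta\,a_d\wedge b_d .
\]
For $0<i<d$, the class $\theta^i/i!$ is integral and has a coefficient equal to $1$, so it generates the group of integral Hodge classes of degree $2i$. The lemma follows, since
\[
\deg\Big(\frac{\theta^i}{i!}\cdot\frac{\theta^{d-i}}{(d-i)!}\Big)=\binom di\Delta .\qedhere
\]
\end{proof}

Next we remove a hypersurface of large index, as is done for projective space in \cite[\S5]{FFR}. Embed $Y$ in $\bbP^\nu$, put $e=\Delta\cdot\nu!$, and let
\[
g=x_0^e+tx_1^e+\dots+t^\nu x_\nu^e .
\]
Let $X\subseteq Y\times\Spec\C[t]$ be the open subset where $g\neq0$. It is a smooth affine complex variety of dimension $m+2$. Its generic fiber $U$ over $\Spec\C[t]$ is a smooth affine $\C(t)$-variety of dimension $m+1$. By homotopy invariance and localization, the pullback maps
\[
\CH^*Y\to\CH^*U,\qquad K_0(Y)\to K_0(U)
\]
are surjective.

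\begin{lem}\label{LM:degree}
The degree map on $\CH^dY$ induces a homomorphism $\delta:\CH^dU\to\Z/\Delta$. It vanishes on $\CH^iU\cdot\CH^{d-i}U$ for $0<i<d$.
\end{lem}

\begin{proof}
For the first assertion, it is enough to show that every closed point of $Y_{\C(t)}-U$ has degree divisible by $\Delta$. Let $(x_0:\dots:x_\nu)$ be a zero of $g$ over a finite extension $L$ of $\C(t)$, and let $w$ be a normalized valuation of $L$ over $t=0$. Two of the nonzero terms $t^ix_i^e$ must have the same valuation. Thus $\Delta\cdot\nu!$ divides $(i-j)w(t)$ for some $0\leq j<i\leq\nu$, and so $\Delta$ divides $w(t)$. Since $[L:\C(t)]=\sum_ww(t)$, this proves the first assertion. The second follows from Lemma~\ref{LM:abelian} and the surjectivity of $\CH^*Y\to\CH^*U$.
\end{proof}

Let $o$ be the origin of $Y$. Since $N\geq m+2=\dim X$, Proposition~\ref{PR:realization} shows that the pullback of
\[
N+[\calO_o]\in K_0(Y)
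\]
to $X$ is the class of a vector bundle $V$ of rank $N$.

\begin{prp}\label{PR:not-tensor}
The bundle $V|_U$ is not a tensor product of vector bundles of ranks $m$ and $n$.
\end{prp}

\begin{proof}
Write $s_i$ for the $i$-th power sum of the Chern roots. For $i>0$ it is an integral polynomial in the Chern classes, it is additive on $K_0$, and rationally it equals $i!\ch_i$. The tangent bundle of $Y$ is trivial, so the Hirzebruch--Riemann--Roch theorem gives
\begin{equation}\label{EQ:RR}
\delta\big(s_d(y|_U)\big)\equiv d!\,\chi(Y,y)\pmod\Delta\qquad\text{for all }y\in K_0(Y).
\end{equation}
In particular, $\delta(s_d(V|_U))\equiv d!$.

Assume that $V|_U\cong V_1\otimes V_2$ with $\rank V_1=m$ and $\rank V_2=n$. By the splitting principle,
\[
s_d(V|_U)=n\,s_d(V_1)+m\,s_d(V_2)+\sum_{i=1}^{d-1}\binom di s_i(V_1)s_{d-i}(V_2).
\]
We apply $\delta$ to the right-hand side. The sum contributes $0$ by Lemma~\ref{LM:degree}. Since $\rank V_1<d$, we have $c_d(V_1)=0$. By Newton's identities, $s_d(V_1)$ is then a combination of products of classes of positive codimension, so it also contributes $0$. Finally, $[V_2]$ comes from $K_0(Y)$, so by \eqref{EQ:RR} the term $m\,s_d(V_2)$ contributes a multiple of $m\cdot d!=\Delta$. Hence $d!\equiv0\pmod{m\cdot d!}$, which is impossible because $m>1$.
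\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:sharp}]
A decomposition of $\End(V)$ on $X$ restricts to one on $U$, so it is enough to treat $U$. If $\End(V|_U)$ decomposes, then it is isomorphic to $A_1\otimes A_2$ with $\deg A_1=m$ and $\deg A_2=n$. The Brauer classes of $A_1$ and $A_2$ are opposite, and they are killed by the coprime integers $m$ and $n$, respectively. Both are therefore trivial, and $A_i\cong\End(V_i)$ for some vector bundles $V_i$. By Morita theory, $V|_U\cong V_1\otimes(V_2\otimes L)$ for a line bundle $L$. This contradicts Proposition~\ref{PR:not-tensor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:summary}]
Theorem~\ref{TH:curves} gives the counterexamples for (i) and (ii), and Theorem~\ref{TH:sharp} gives those for (iii) and (iv). It remains to exclude smaller dimensions. For (i) and (iii), apply Theorem~\ref{TH:positive} to each connected component. For (ii), the Brauer group of a smooth variety of dimension at most $1$ over an algebraically closed field is trivial by Tsen's theorem, so Theorem~\ref{TH:positive} applies again. For (iv), use Theorem~\ref{TH:positive} in dimensions up to $m$ and Proposition~\ref{PR:alg-closed} in dimension $m+1$.
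\end{proof}

\end{document}
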